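# Quantum modularity for Seifert homology spheres: the sharp form of the Putrov–Singh conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putrov and Singh conjectured a strong form of quantum modularity for the WRT invariants of geometric homology spheres, and proved it for Seifert homology spheres with three exceptional fibres. We treat any number $m\ge3$ of exceptional fibres. The conjecture as stated is true if and only if $m=3$. A corrected form, with up to $(m-3)2^{m-2}+1$ terms for each component of flat connections, holds for every $m$, and this number cannot be lowered in general. The corrected formula is exact and holds for general roots of unity and modular transformations. Its coefficients lie in the Habiro ring, and the geometric component returns the WRT invariant.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$. Let $\mathcal H=\varprojlim_N\mathbb Z[q]/(q^N-1)^N$ be the Habiro ring, the limit being taken under divisibility. An element of $\mathcal H$ has a value in $\mathbb Z[\zeta]$ and a Taylor series at each root of unity $\zeta$. It is determined by its values [H1]. For an integer homology sphere $M$ there is $W_M\in\mathcal H$ with $W_M(\zeta)=(\zeta-1)\mathrm{WRT}_M(\zeta)$, where $\mathrm{WRT}_{S^3}=1$ [H2].

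**Conjecture** (Putrov–Singh [PS, Conjecture 1]). Let $M$ be a geometric integer homology sphere. Fix $s\equiv1\pmod 4$, and put $\xi=e(s/r)$ and $\tilde\xi=e(-r/s)$. As $r\to\infty$ through odd integers prime to $s$,
$$W_M(\xi)\simeq\sum_{A\in\pi_0\mathrm{Hom}(\pi_1M,SL_2(\mathbb C))}e\big(\tfrac rs\mathrm{CS}(A)\big)\,P_A(\tilde\xi)\,I_A(s/r).$$
Here $P_A$ is an integer polynomial, which may depend on $s$, and $I_A\in(s/r)^{\delta_A/2}\mathbb C[[s/r]]$ with $\delta_A\in\mathbb Z$. Moreover, the component $A_*$ of the geometric flat connection satisfies $P_{A_*}(\tilde\xi)=\tilde\xi^{\delta}W_M(\tilde\xi)+C_M$. Here $\delta\in\mathbb Z$, and $C_M$ is $-1$ for spherical $M$ and $0$ otherwise.

Apart from $S^3$, the non-hyperbolic geometric homology spheres are the Seifert manifolds
$$M=\Sigma(p_1,\dots,p_m),\qquad m\ge3,\quad p_j\ge2\text{ pairwise coprime}.$$
From now on $M$ is one of these, oriented as in [PS].

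### Previous results

- Putrov and Singh [PS, Theorem 1] proved the conjecture for $m=3$, building on [LZ, Hi1]. On numerical evidence, they suggested that the $P_A$ come from elements of $\mathcal H$.
- For general $m$, the expansion at $s=1$ is studied in [LR, Hi2, AM, MT, Mu, A+]. Andersen, Han, Li, Mistegård, Sauzin and Sun [A+] prove Witten's asymptotic expansion conjecture for $M$. They also express $W_M$ at every root of unity as a limit of a partial theta series, and prove that it is a higher-depth quantum modular form. These results do not give the integrality or the geometric statement in the conjecture.
- Lovejoy, Osburn and Storzer [LOS] express ten families of the relevant limits, for $\Sigma(2,3,6p\pm1)$, as explicit $q$-multisums. This gives Habiro lifts in those cases.

### New results

Put
$$\beta(m)=(m-3)2^{m-2}+1,\qquad\text{so that }\beta(3),\beta(4),\beta(5)=1,5,17.$$
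For a nontrivial component $A$, let $m_A\in\{3,\dots,m\}$ be the number of exceptional fibres with non-central holonomy. Rational lifts of the values $\mathrm{CS}(A)$ are fixed in §2.

**Theorem A.** There are elements $P_{A,j}\in\mathcal H$, indexed by the nontrivial components $A$ and $1\le j\le\beta(m_A)$, with the following properties.

1. Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ with $c>0$. For every $x\in\mathbb Q$ with $X:=-x-d/c>0$,
$$W_M(e(\gamma x))=I^\gamma_0(X)+\sum_{A\ \mathrm{nontrivial}}e(-x\,\mathrm{CS}(A))\sum_{j=1}^{\beta(m_A)}P_{A,j}(e(x))\,I^\gamma_{A,j}(X).\tag{1}$$
The functions $I$ depend only on $M$ and $\gamma$, and are holomorphic for $\operatorname{Re}X>0$. As $X\to+\infty$, $I_0^\gamma$ has an asymptotic expansion in $\mathbb C[[1/X]]$. Each $I^\gamma_{A,j}$ is a convergent series in $X^{m_A-5/2}\mathbb C[[1/X]]$.

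2. For the geometric component, $P_{A_*,1}=q^\delta W_M+C_M$ with $\delta\in\mathbb Z$.

3. No geometric term is redundant. The $P_{A_*,j}$ are linearly independent over $\mathbb C$ as functions on roots of unity, and no nontrivial linear relation among the $I^\gamma_{A_*,j}$ holds for all $\gamma$.

The case $X<0$ follows by complex conjugation. The setting of the conjecture is $\gamma=S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $x=-r/s$, so that $X=r/s$.

**Theorem B.** Let $s$ be a prime, sufficiently large in terms of $M$. Suppose that
$$W_M(\xi)\simeq\sum_Ae\big(\tfrac rs\mathrm{CS}(A)\big)\sum_{j=1}^{\rho}P'_{A,j}(\tilde\xi)\,I'_{A,j}(s/r)\tag{2}$$
as $r\to\infty$ through odd integers prime to $s$. Here the $P'_{A,j}$ are arbitrary $\mathbb Q(e(1/s))$-valued functions, and the $I'_{A,j}$ are formal Laurent series in $(s/r)^{1/2}$. Both may depend on $s$. Then $\rho\ge\beta(m)/2$. If all $p_j$ are odd, then $\rho\ge\beta(m)$.

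**Corollary.** The Putrov–Singh conjecture holds for $\Sigma(p_1,\dots,p_m)$ if and only if $m=3$.

Indeed, $\beta(3)=1$, while $\beta(m)/2>1$ for $m\ge4$, and there are infinitely many primes $s\equiv1\pmod4$. The rational homology sphere version [PS, Conjecture 2] contains the conjecture above, so it fails too. We make no claim about hyperbolic manifolds.

Even for $m=3$, Theorem A strengthens [PS, Theorem 1]. It removes the conditions on $r$ and $s$, allows general $\gamma$, and proves the suggested Habiro lifts.

## 2. Flat connections and sign characters

Put $D=p_1\cdots p_m$, $[m]=\{1,\dots,m\}$ and
$$n_*=D\Big(m-2-\sum_j\frac1{p_j}\Big).$$
The integer $n_*$ is prime to $D$. It is positive except for $\Sigma(2,3,5)$, the only spherical case, where $n_*=-1$.

### 2.1. Sign characters

Define $u_j\in(\mathbb Z/2D)^\times$ by $u_j\equiv-1\pmod{2p_j}$ and $u_j\equiv1\pmod{2D/p_j}$. These generate a group $U\cong\{\pm1\}^m$, and $u_1\cdots u_m=-1$.

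**Lemma 1.** Let $L$ be a positive multiple of $4D$. Then $u_j$ lifts to an integer $u$ such that $u^2\equiv1\pmod L$ and $u\equiv1$ modulo every divisor of $L$ prime to $p_j$.

*Proof.* Write $L=L'L''$, where $L''$ is the largest divisor of $L$ prime to $p_j$. Take $u\equiv-1\pmod{L'}$ and $u\equiv1\pmod{L''}$. Since $u$ is odd, it satisfies the congruences defining $u_j$. ∎

For $J\subset[m]$, let $\mathrm{sgn}_J$ be the character of $U$ with $\mathrm{sgn}_J(u_j)=-1$ exactly for $j\in J$. A function $\phi$ on $\mathbb Z/2D$ has *type $J$* if $\phi(un)=\mathrm{sgn}_J(u)\phi(n)$ for all $u\in U$.

Regard a $U$-orbit $A\subset\mathbb Z/2D$ also as a set of integers, and fix $n_A\in A$. For the orbit of $n_*$ take $n_A=n_*$. Then $n\in A$ if and only if $n\equiv\pm n_A\pmod{2p_j}$ for every $j$. For $j\in T(A):=\{j:p_j\nmid n_A\}$ the sign is unique, and we call it $\epsilon_j(n)$.

For $J\subset T(A)$, define $\chi_{A,J}=\prod_{j\in J}\epsilon_j$ on $A$, and $\chi_{A,J}=0$ off $A$. These are variants of the functions used in [Hi2, A+]. The $\chi_{A,J}$ with $T(A)\supset J$ form a basis of the functions of type $J$.

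Let $\Pi_J$ be the $\mathbb Q$-span of the monomials $n^k$ with $0\le k\le|J|-3$ and $k\equiv|J|-3\pmod2$. Put
$$V_A=\bigoplus_{J\subset T(A)}\chi_{A,J}\,\Pi_J,\qquad V=\bigoplus_AV_A.$$
The elements of $V$ are odd functions on $\mathbb Z$. If $\phi$ has type $J$, then $\phi\,\Pi_J\subset V\otimes\mathbb C$. For $t=|T(A)|\ge3$,
$$\dim V_A=\sum_{j=3}^t\binom tj\Big\lfloor\frac{j-1}2\Big\rfloor=\beta(t).$$
The last equality follows by summing $\lfloor (j-1)/2\rfloor=(2j-3-(-1)^j)/4$ against $\binom tj$ over $0\le j\le t$.

### 2.2. Two known facts

Choose integers $q_j$ with $\sum q_j/p_j=1/D$. With the exceptional fibres $y_j$ as generators,
$$\pi_1M=\langle y_1,\dots,y_m\mid y_1^{p_1}=\dots=y_m^{p_m},\ x_1\cdots x_m=1\rangle,\qquad x_j:=y_j^{-q_j}.$$

**Fact 1** ([AM, Proposition 5] and the Chern–Simons formula following it; see also [FS, BC]). The nontrivial components of $\mathrm{Hom}(\pi_1M,SL_2(\mathbb C))$ correspond bijectively to the orbits $A$ with $|T(A)|\ge3$. On the component $A$, the image of $y_j$ has eigenvalues $e(\pm n_A/2p_j)$, and $\mathrm{CS}(A)\equiv-n_A^2/4D\pmod1$.

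The references label components by the eigenvalues $e(\pm l_j/2p_j)$ of the $x_j$, and give $\mathrm{CS}=-(D\sum l_j/p_j)^2/4D$. To translate, take $l_j=q_jn_A$.

We identify components with orbits, so $m_A=|T(A)|$, and we use the lift $\mathrm{CS}(A)=-n_A^2/4D$. We do not assume that $\mathrm{CS}$ separates components. For $\Sigma(2,3,35)$, the orbits of $1$ and $29$ have the same value modulo $1$.

Define integers $g(n)$ by the Laurent expansion at $z=0$
$$G(z)=\frac{\prod_j(z^{D/p_j}-z^{-D/p_j})}{(z^D-z^{-D})^{m-2}}=\sum_ng(n)z^n,$$
and put $Z_M(q)=\frac12\sum_ng(n)q^{(n^2-n_*^2)/4D}$.

**Fact 2** ([A+, Theorem 1.2(ii)]). There is $\delta\in\mathbb Z$ such that $Z_M(q)\to\zeta^\delta W_M(\zeta)$ as $q$ tends radially to any root of unity $\zeta$.

### 2.3. The geometric component

**Lemma 2.** The component $A_*$ is the orbit of $n_*$.

*Proof.* The geometric representation is the unique lift to $SL_2(\mathbb C)$ of the holonomy of the hyperbolic or spherical base orbifold. The Teichmüller space of this orbifold is connected. So we may take it to be the double of a convex polygon with angles $\pi/p_j$. Then $x_j$ acts as the rotation about the $j$-th vertex through twice the angle there.

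We follow an argument of Milnor [Mi]. For any convex $m$-gon, these rotations, all taken in the same suitable sense, have product $1$. This is because each is a product of reflections in two adjacent sides. Lift each rotation to $Y_j\in SL_2(\mathbb C)$ by letting its angle grow from $0$. The sign $Y_1\cdots Y_m=\pm1$ stays constant as the polygon shrinks to a point. In the limit the rotation angles sum to $2\pi(m-2)$, so $Y_1\cdots Y_m=(-1)^m$.

For our polygon, $Y_j$ has eigenvalues $e(\pm1/2p_j)$. Since $q_jD/p_j\equiv1\pmod{p_j}$, we can write $q_jn_*=k_jp_j-1$ with $k_j\in\mathbb Z$. Dividing by $p_j$ and summing gives $\sum k_j=m-2$.

The assignment $y_j\mapsto Y_j^{n_*}$ sends $y_j^{p_j}$ to $(-1)^{n_*}$ and $x_j$ to $(-1)^{k_j}Y_j$. It is therefore a representation lifting the holonomy, and its eigenvalues are those of the orbit of $n_*$. ∎

Write $\chi_J=\chi_{A_*,J}$. Note that $T(A_*)=[m]$.

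**Lemma 3.** There is an integer-valued function $f=\sum_{J,k}\lambda_{J,k}\,\chi_J\,n^k\in V_{A_*}$ such that
$$Z_M(q)+C_M=\frac12\sum_{n>0}f(n)q^{(n^2-n_*^2)/4D}.$$
Moreover, $\lambda_{J,|J|-3}\ne0$ for every $J$ with $|J|\ge3$.

*Proof.* Put $n(\epsilon,\nu)=D(m-2+2\nu-\sum\epsilon_j/p_j)$. Then $n(\epsilon,\nu)\equiv\epsilon_jn_*\pmod{2p_j}$, so this defines a bijection $\{\pm1\}^m\times\mathbb Z\to A_*$. Let $f$ vanish off $A_*$, and put
$$f(n(\epsilon,\nu))=\epsilon_1\cdots\epsilon_m\,\frac{(\nu+1)\cdots(\nu+m-3)}{(m-3)!}\in\mathbb Z.$$
The binomial series gives $G(z)=\sum_{\epsilon}\sum_{\nu\ge0}f(n(\epsilon,\nu))z^{n(\epsilon,\nu)}$.

We have $n\ge n_*$ when $\nu\ge0$, and $n\le-n_*$ when $\nu\le2-m$. For the remaining $\nu$, $f$ vanishes. Thus $G=\sum_{n>0}f(n)z^n$ if $n_*>0$. For $\Sigma(2,3,5)$ we get instead $G=z^{-1}+z+\sum_{n>0}f(n)z^n$. This proves the series identity.

On $A_*$ we have
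$$f(n)=\chi_{[m]}(n)\,B\Big(\frac nD+\sum_j\frac{\epsilon_j(n)}{p_j}\Big),\qquad B(y)=\frac1{(m-3)!}\prod_{l=1}^{m-3}\Big(\frac{y-m+2}2+l\Big).$$
The polynomial $B$ has degree $m-3$ and parity $(-1)^{m-3}$. Expand it using $\epsilon_j^2=1$. Each resulting monomial is $n^k\prod_{j\in K}\epsilon_j$, where $k+|K|\le m-3$ and $k+|K|\equiv m-3\pmod2$. With $J=[m]\setminus K$, this says $n^k\in\Pi_J$. Hence $f\in V_{A_*}$.

For $k=|J|-3$, the multinomial theorem gives $\lambda_{J,k}=\big(2^{m-3}\,k!\,D^k\prod_{j\notin J}p_j\big)^{-1}$. ∎

## 3. Lifts to the Habiro ring

A quasi-polynomial $h:\mathbb Z\to\mathbb C$ is uniquely a finite sum $\sum_\omega h_\omega(n)\omega^n$, where the $\omega$ are roots of unity and the $h_\omega$ are polynomials. Its *frequencies* are the $\omega$ with $h_\omega\neq0$. Call $h$ *mixed* if the order of each frequency has at least two distinct prime factors. Mixed functions are closed under sums, multiplication by polynomials, and $n\mapsto-n$.

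The series $R_h(z)=\sum_{n>0}h(n)z^n$ is a rational function, with poles only at the inverses of the frequencies. For mixed $h$, define the Abel sum $\mathcal A(h)=R_h(1)$.

**Lemma 4.** Let $h$ be mixed, and put $\check h(n)=h(-n)$.

(a) If $h$ is integer-valued, then $\mathcal A(h)\in\mathbb Z$.

(b) $R_{\check h}(z)=-h(0)-R_h(1/z)$.

(c) As $t\to0$ in any sector $|\arg t|\le\theta<\pi/2$,
$$\sum_{n>0}h(n)e^{-tn^2}\sim\sum_{l\ge0}\mathcal A(hn^{2l})\frac{(-t)^l}{l!}.$$

*Proof.* (a) There is a product $Q$ of cyclotomic polynomials $\Phi_k$, each $k$ having at least two distinct prime factors, such that $QR_h$ is a polynomial. This polynomial has integer coefficients because $R_h\in\mathbb Z[[z]]$. Each such $\Phi_k$ satisfies $\Phi_k(1)=1$, so $R_h(1)\in\mathbb Z$.

(b) For $h=\omega^n$, sum the geometric series. The general case follows by applying $z\,d/dz$.

(c) This is the standard lemma of [LZ]. The function $L(z)=\sum_{n>0} h(n)n^{-z}$ is entire, grows polynomially in vertical strips, and satisfies $L(-l)=\mathcal A(hn^l)$. Shift the contour to the left in $\frac1{2\pi i}\int\Gamma(z)L(2z)t^{-z}dz$. ∎

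Part (a) is in the spirit of Carlitz's integrality theorem for generalized Bernoulli numbers whose conductor is not a prime power.

**Proposition 5.** Let $h\in V_A$ be integer-valued, and put $E(n)=(n^2-n_A^2)/4D$, which is an integer for $n\in A$. There is $P_h\in\mathcal H$ whose Taylor series at every root of unity is the non-tangential asymptotic expansion there of $\frac12\sum_{n>0}h(n)q^{E(n)}$.

*Proof.* **Step 1: if $|J|\ge2$ and $\zeta$ is a root of unity, then $C=\chi_{A,J}\,\zeta^{E}$ is mixed.**

Let $\omega$ have order $1$ or a prime power. The $p_j$ are pairwise coprime, so some $j\in J$ has $p_j$ prime to $\operatorname{ord}\omega$. The function $C$ has period $L=4D\operatorname{ord}(\zeta)\operatorname{ord}(\omega)$. Take $u$ as in Lemma 1. Then $\omega^u=\omega$, and for $n\in A$,
$$E(un)-E(n)=\frac{(u^2-1)n^2}{4D}\equiv0\pmod{\operatorname{ord}\zeta}.$$
So $C(un)=-C(n)$. The substitution $n\mapsto un$ now shows that $\sum_{n\bmod L}C(n)\omega^{-n}=0$.

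**Step 2: the factor $\frac12$.**

Fix $j\in T(A)$ and put $h^+=\frac12(1+\epsilon_j)h$. This function is integer-valued and vanishes at $0$. Since $h$ and $\epsilon_j$ are odd, $h(n)=h^+(n)-h^+(-n)$.

The function $h^+$ is a combination of functions $\chi_{A,J}n^k$ with $|J|\ge2$. So $h^+\zeta^E$ is mixed by Step 1. Lemma 4(c), with $q=\zeta e^{-t}$, gives
$$\sum_{n>0}h^+(n)q^{E(n)}\sim\sum_{l\ge0}\mathcal A\Big(h^+\zeta^E\binom El\Big)\,(q/\zeta-1)^l.\tag{3}$$
By Lemma 4(b), replacing $h^+(n)$ by $h^+(-n)$ changes the sign of the right side. Hence (3) is also the expansion of $\frac12\sum_{n>0} h(n)q^{E(n)}$.

**Step 3: gluing.**

Let $\mathcal R=\mathbb Z[q]/(q^N-1)^N$. It is a free abelian group of finite rank, and $q$ is invertible in it. The Taylor coefficients of order less than $N$ at the $N$-th roots of unity are linear coordinates on $\mathcal R\otimes\mathbb C$.

In these coordinates, the $\mathcal R$-valued function $n\mapsto h^+(n)q^{E(n)}$ has the mixed components $h^+\zeta^E\binom El$. Its components in a $\mathbb Z$-basis of $\mathcal R$ are therefore mixed as well, and they are integer-valued.

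Apply $\mathcal A$ componentwise. By Lemma 4(a) the result lies in $\mathcal R$. By linearity its Taylor coefficients are those in (3). These coefficients determine it, so the elements obtained for different $N$ are compatible. They define $P_h$. ∎

Lemma 3 and Fact 2 show that $P_f$ and $q^\delta W_M+C_M$ have the same value at every root of unity. Hence
$$P_f=q^\delta W_M+C_M\quad\text{in }\mathcal H.\tag{4}$$
In particular, the full expansion of $Z_M$ at each root of unity is the Taylor series of $q^\delta W_M$. This statement was announced, with proof deferred, in [A+, Theorem 1.3].

Choose a basis $h_{A,1},\dots,h_{A,\beta(m_A)}$ of each $V_A$ consisting of integer-valued functions, with $h_{A_*,1}=f$. **Define $P_{A,j}=P_{h_{A,j}}$.** Then (4) is Theorem A(2).

For $h\in V\otimes\mathbb C$ and $\operatorname{Im}\tau>0$, put
$$\Theta_h(\tau)=\frac12\sum_{n>0}h(n)\,e(\tau n^2/4D).$$
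By Proposition 5 it has a non-tangential limit at every $x\in\mathbb Q$, and
$$\Theta_{h_{A,j}}(x)=e(-x\,\mathrm{CS}(A))\,P_{A,j}(e(x)).\tag{5}$$

**Lemma 6.** Let $s$ be a sufficiently large prime, and let $4D\alpha\equiv1\pmod s$. Let $\Omega_s$ be the set of primitive $s$-th roots of unity. Then the functions $\zeta\mapsto\zeta^{\alpha n_A^2}P_{A,j}(\zeta)$ on $\Omega_s$, taken over all $A$ and $j$, are linearly independent over $\mathbb C$.

*Proof.* The expansion of $\Theta_{h_{A,j}}$ at $\tau=0$, in the variable $t=q-1$, is
$$F_{A,j}(t)=(1+t)^{n_A^2/4D}P_{A,j}(1+t)\in\mathbb Z[\tfrac1{2D}][[t]].$$
These series are linearly independent over $\mathbb Q$. Indeed, suppose that $h\in V$ and $\Theta_h$ has zero expansion. The function $h$ is mixed by Step 1, so $\mathcal A(hn^{2l})=0$ for all $l$ by Lemma 4(c). These numbers are the even derivatives of $R_h(e^y)$ at $y=0$. Since $h$ is odd, $R_h(e^y)$ is even by Lemma 4(b). So $R_h=0$, and $h=0$.

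It follows that the $F_{A,j}$ are independent modulo $t^L$ for some $L$. Some maximal minor of their coefficient matrix is nonzero, so they remain independent in $\mathbb F_s[t]/t^L$ for all large primes $s>L$.

We now reduce modulo $s$, as in Ohtsuki's construction of his series. Let $\zeta\in\Omega_s$. Since $\Phi_s(1+t)\equiv t^{s-1}\pmod s$, there is a ring map $\mathbb Z[\zeta]\to\mathbb F_s[t]/t^L$ with $\zeta\mapsto1+t$. It sends $\zeta^{\alpha n_A^2}P_{A,j}(\zeta)$ to $F_{A,j}$. To see this, represent $P_{A,j}$ by a polynomial modulo $(q^s-1)^s$, and note that $\binom yl\bmod s$ depends only on $y\bmod s$ when $l<s$.

So these elements of $\mathbb Z[\zeta]$ satisfy no primitive integer relation, and they are independent over $\mathbb Q$. Their vectors of Galois conjugates are then independent over $\mathbb C$. ∎

## 4. The transformation formula

Fix $\gamma$ with $c>0$. For $\phi$ of type $J$, put
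$$\phi^\gamma(\nu)=\frac1{2Dc}\sum_{n\bmod2Dc}\phi(n)\,e\Big(\frac{an^2+2n\nu+d\nu^2}{4Dc}\Big).$$
Replacing $n$ by $n-d\nu$ gives
$$\phi^\gamma(\nu)=\frac1{2Dc}\sum_{n\bmod2Dc}\phi(n-d\nu)\,e\Big(\frac{an^2}{4Dc}+\frac{b(d\nu^2-2n\nu)}{4D}\Big).\tag{6}$$
So $\phi^\gamma$ has period $2D$. It also has type $J$: in its definition, replace $(n,\nu)$ by $(un,u\nu)$, with $u$ from Lemma 1 and $L=4Dc$. By Fourier inversion, $\phi\mapsto\phi^\gamma$ is injective.

The next proof uses the contour-rotation method familiar from [LR, AM, HLSS].

**Lemma 7.** Let $\phi$ have type $J\ne\emptyset$, let $k\ge0$, and put $X=-\tau-d/c$. For $-\pi/2<\arg X<0$,
$$\Theta_{\phi n^k}(\gamma\tau)=\mathcal I(X)+\sqrt{2iDX}\sum_{0\le l\le k/2}\frac{c^{k+1}\,k!}{l!\,(k-2l)!}\Big(\frac{iD}{2\pi}\Big)^lX^{k-l}\,\Theta_{\phi^\gamma n^{k-2l}}(\tau).$$
Here $\mathcal I$ is holomorphic for $\operatorname{Re}X>0$, and has an asymptotic expansion in $\mathbb C[[1/X]]$ as $X\to+\infty$.

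*Proof.* Put $C(n)=\phi(n)e(an^2/4Dc)$. Its Fourier expansion is
$$C(n)=\sum_{\nu\bmod2Dc}\hat C(\nu)\,e(-n\nu/2Dc),\qquad\hat C(\nu)=\phi^\gamma(\nu)\,e(-d\nu^2/4Dc).$$
For $\operatorname{Im}y>0$, let $F(y)=\sum_{n>0}C(n)n^ke(ny/2Dc)$. This is a rational function of $e(y/2Dc)$, and it is bounded away from its poles. The poles lie at integers $\nu$, with principal parts
$$\hat C(\nu)\,k!\,(iDc/\pi)^{k+1}(y-\nu)^{-k-1}.$$
There is no pole at $0$, because $J\ne\emptyset$ forces $\phi^\gamma(0)=0$.

Since $\gamma\tau=a/c+1/(c^2X)$, termwise Gaussian integration gives
$$2\Theta_{\phi n^k}(\gamma\tau)=\sqrt{\frac{iX}{2D}}\int_{\mathbb R+i}F(y)\,e(-Xy^2/4D)\,dy.$$
Move the contour to $e^{-\pi i/4}\mathbb R$. The Gaussian decays in the sectors swept out, and the poles crossed are the positive integers. The new integral contributes
$$2\mathcal I(X)=\sqrt{\frac X{2D}}\int_{\mathbb R}F(e^{-\pi i/4}v)\,e^{-\pi Xv^2/2D}\,dv.$$
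This is holomorphic for $\operatorname{Re}X>0$, and Watson's lemma gives its expansion.

The poles are encircled clockwise, so they contribute
$$c\sqrt{2iDX}\,\sum_{\nu>0}\hat C(\nu)\Big(\frac{iDc}\pi\,\partial_y\Big)^ke(-Xy^2/4D)\Big|_{y=\nu}.$$
By Taylor's formula, the derivative is $k!\,e(-X\nu^2/4D)$ times the coefficient of $t^k$ in
$$\exp\Big(cX\nu t+\frac{iDc^2X}{2\pi}t^2\Big).$$
Finally, $\hat C(\nu)\,e(-X\nu^2/4D)=\phi^\gamma(\nu)\,e(\tau\nu^2/4D)$. ∎

Apply Lemma 7 to each term of $f$ and collect powers of $X$. We obtain
$$\Theta_f(\gamma\tau)=\mathcal I^\gamma(X)+\sqrt{2iDX}\sum_{\mu=0}^{m-3}X^\mu\,\Theta_{h^\gamma_\mu}(\tau),\qquad h^\gamma_\mu=\sum_J\chi_J^\gamma\,Q_{J,\mu},\tag{7}$$
where
$$Q_{J,\mu}(n)=\sum_{\mu\le k\le2\mu}\lambda_{J,k}\,\frac{c^{k+1}\,k!}{(k-\mu)!\,(2\mu-k)!}\Big(\frac{iD}{2\pi}\Big)^{k-\mu}n^{2\mu-k}.$$
Here $\lambda_{J,k}=0$ unless $n^k\in\Pi_J$. The polynomials $Q_{J,\mu}$ lie in $\Pi_J\otimes\mathbb Q(\pi i)$, depend on $\gamma$ only through $c$, and vanish for $\mu>|J|-3$. Moreover,
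$$\text{for each }J,\text{ the }Q_{J,\mu}\text{ span }\Pi_J\otimes\mathbb C.\tag{8}$$
Indeed, let $k=|J|-3$ and $0\le l\le k/2$. Since $\lambda_{J,k}\ne0$, the lowest term of $Q_{J,k-l}$ is a nonzero multiple of $n^{k-2l}$.

**Proof of Theorem A(1).** Each $\chi_J^\gamma$ has type $J$, so $h_\mu^\gamma\in V\otimes\mathbb C$. Write
$$h^\gamma_\mu=\sum_{A,j}\theta^\gamma_{A,j,\mu}\,h_{A,j}.$$
Only the sets $J\subset T(A)$ contribute on $A$. Hence $\theta^\gamma_{A,j,\mu}=0$ for $\mu>m_A-3$.

Let $\tau\to x$ vertically in (7). Then $\gamma\tau\to\gamma x$ non-tangentially. Put $\Delta=\delta+n_*^2/4D$. By (4) and (5) we obtain (1), with
$$I_0^\gamma(X)=e(-\Delta\,\gamma x)\,\mathcal I^\gamma(X)-C_M\,e(-\delta\,\gamma x),$$
$$I^\gamma_{A,j}(X)=e(-\Delta\,\gamma x)\sqrt{2iDX}\,\sum_\mu\theta^\gamma_{A,j,\mu}X^\mu.$$
Since $\gamma x=a/c+1/(c^2X)$, these are functions of $X$ of the stated form. ∎

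**Proof of Theorem A(3).** Lemma 6 gives the independence of the $P_{A_*,j}$. A relation among the $I^\gamma_{A_*,j}$ valid for all $\gamma$ gives a linear form on $V_{A_*}\otimes\mathbb C$ that kills every $h_\mu^\gamma|_{A_*}$. So it suffices to show that these elements span $V_{A_*}\otimes\mathbb C$.

Given $u\in U$, take $c=4D$, $d\equiv-u\pmod{2D}$ and $ad\equiv1\pmod{16D^2}$. Then $4D$ divides $b=(ad-1)/c$. In (6), the shift $n\mapsto n+c$ multiplies the summand by $e(an/2D)$. So only the terms with $2D\mid n$ contribute, and $\phi^\gamma(\nu)=\kappa\,\phi(u\nu)$ with $\kappa$ independent of $\phi$. By injectivity, $\kappa\ne0$. Thus
$$h^\gamma_\mu=\kappa\sum_J\mathrm{sgn}_J(u)\,\chi_J\,Q_{J,\mu}.$$
As $u$ varies, orthogonality of characters puts every $\chi_JQ_{J,\mu}$ in the span. Now apply (8). ∎

## 5. Proof of Theorem B

Let $s>2D$ be a prime as in Lemma 6. Put $K=\mathbb Q(e(1/s))$, and choose integers $\alpha,\sigma$ with $4D\alpha+s\sigma=1$. Changing a lift of $\mathrm{CS}(A)$ only multiplies $P'_{A,j}$ by a power of $\tilde\xi$. We may therefore use our lifts, with $n_A=0$ for the trivial component. Then
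$$e\big(\tfrac rs\mathrm{CS}(A)\big)=\tilde\xi^{\,\alpha n_A^2}\,e(-r\sigma n_A^2/4D).\tag{9}$$

**Step 1: an upper bound.** On each residue class of $r$ modulo $4Ds$, all oscillating factors in (1) and (2) are constant. By uniqueness of asymptotic expansions, the right sides of (1), for $\gamma=S$, and of (2) agree as formal series. Their coefficients are functions of the class of $r$.

The shift $r\mapsto r+2s$ preserves the allowed classes and fixes $\tilde\xi$. By (9), it multiplies the terms belonging to $A$ by $e(-n_A^2/2D)$. Project onto the eigenvalue $e(-1/2D)$. This keeps exactly the components contained in
$$O=\{n\in\mathbb Z/2D:\ n^2\equiv1\!\!\pmod{2D}\}.$$
The set $O$ is an elementary abelian $2$-group containing $U$. It consists of $N=|O/U|$ components, each with $T(A)=[m]$.

Since $r\sigma$ is odd, for $A\subset O$ we have
$$e(-r\sigma n_A^2/4D)=\eta_A\,e(-r\sigma/4D),\qquad\eta_A=(-1)^{(n_A^2-1)/2D}.$$
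Define a linear map
$$\mathcal E:\bigoplus_{A\subset O}V_A\otimes\mathbb C\longrightarrow\mathbb C^{\Omega_s},\qquad\mathcal E(h_{A,j})(\zeta)=\eta_A\,\zeta^{\alpha n_A^2}P_{A,j}(\zeta).$$
It is defined over $K$, and it is injective by Lemma 6.

Multiply the projected identity by $e(r\sigma/4D)$ and by the power series $e(\Delta s/r)$. Then compare coefficients of $(r/s)^{\mu+1/2}$. This shows that each $\mathcal E(h^S_\mu|_O)$ lies in the complex span of the $\rho N$ functions
$$\zeta\mapsto\zeta^{\alpha n_A^2}P'_{A,j}(\zeta),\qquad A\subset O,\quad1\le j\le\rho.$$
These functions are $K$-valued. Let $V'$ be the preimage of their span under $\mathcal E$. Then $V'$ is defined over $K$, contains every $h_\mu^S|_O$, and satisfies
$$\dim V'\le\rho N.\tag{10}$$

**Step 2: Galois conjugation.** By definition,
$$\chi_J^S(n)=\frac1{2D}\sum_{u\in U}\mathrm{sgn}_J(u)\,e(un_*n/2D).$$
Let $v\in O$. Since $s\nmid2D$ and $\pi$ is transcendental, the field $K(\pi i,e(1/2D))$ has an automorphism over $K(\pi i)$ sending $e(1/2D)$ to $e(v/2D)$. It fixes the equations of $V'$ and the polynomials $Q_{J,\mu}$. Applying it to the coordinates of $h^S_\mu|_O$ shows that $V'$ contains the restriction to $O$ of
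$$\sum_J\chi_J^S(vn)\,Q_{J,\mu}(n).$$

Let $\psi$ be a character of $O$ extending $\mathrm{sgn}_J$. Multiply the last expression by $\psi(v)$ and sum over $v\in O$. The result is
$$\frac{2^m}{2D}\,\mathfrak g(\psi)\,\psi(n)\,Q_{J,\mu}(n),\qquad\mathfrak g(\psi):=\sum_{v\in O}\psi(v)\,e(n_*v/2D).$$
By (8), $V'$ contains $\psi\,\Pi_J$ whenever $\mathfrak g(\psi)\ne0$. These subspaces are independent for distinct $\psi$.

The character $\mathrm{sgn}_J$ has $N$ extensions to $O$. Let $N_J$ be the number of them with $\mathfrak g(\psi)\ne0$. Then (10) gives
$$\rho N\ge\sum_JN_J\dim\Pi_J,\qquad\text{where }\sum_J\dim\Pi_J=\beta(m).\tag{11}$$

**Step 3: the sums $\mathfrak g(\psi)$.** By the Chinese remainder theorem, $\mathfrak g(\psi)$ is a product of local factors, one for each maximal prime power $\ell$ dividing $2D$. If $\ell=2$, the factor is $\pm1$. Otherwise $n_*$ is prime to $\ell$, and for some primitive $\ell$-th root of unity $\omega$ the factor is:

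- $\omega\pm\omega^{-1}$, if $\ell$ is odd;
- $(1-\psi(1+D))\,\omega$, if $\ell=4$;
- $(1-\psi(1+D))\,(\omega\pm\omega^{-1})$, if $8\mid\ell$.

In the first and third cases $\omega^4\ne1$, so $\omega\pm\omega^{-1}\ne0$.

If $D$ is odd, every $\mathfrak g(\psi)$ is therefore nonzero. Then $N_J=N$, and (11) gives $\rho\ge\beta(m)$.

If $D$ is even, then $\mathfrak g(\psi)\ne0$ exactly when $\psi(1+D)=-1$. There are two cases.

- Suppose $1+D\notin U$. Then $N_J=N/2$ for every $J$.
- Suppose $1+D\in U$. Then $1+D=u_j$ for the index $j$ with $p_j$ even, so $N_J=N$ whenever $j\in J$. These sets $J$ account for at least half of $\beta(m)$, because $\dim\Pi_{J\cup\{j\}}\ge\dim\Pi_J$.

In both cases (11) gives $\rho\ge\beta(m)/2$. ∎

**Remark.** The path-integral heuristic in [PS] assumes one Lefschetz thimble for each component. For $m_A=4$, the corresponding component of the character variety is a smooth affine cubic surface, with second Betti number $5=\beta(4)$. This suggests that $\beta(m_A)$ is the true number of thimbles. We neither prove nor use this interpretation.
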